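\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{assum}{Assumption}
\newtheorem{defn}{Definition}
\newtheorem{alg}{Algorithm}
\newtheorem{rem}{Remark}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\pr{\mathbb P}
\newcommand\X{\mathcal X}
\newcommand\Lc{\mathcal L}
\newcommand\Mc{\mathcal M}
\newcommand\nt{\tilde n}
\newcommand\yh{\hat y}
\newcommand\eps{\varepsilon}
\newcommand\ip[1]{\langle #1\rangle}
\DeclareMathOperator\poi{Poi}
\DeclareMathOperator\TV{TV}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\inte{int}

\title{How many communities can a goodness-of-fit test reject?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
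\maketitle

\begin{abstract}
Suppose that a network has continuous latent structure, and that we test the fit of a degree-corrected stochastic block model (DCSBM) with $K$ communities. We find the largest $K$ for which rejection is possible. For an analytic latent variable model of dimension $D$, with $n$ nodes and degrees of order $\nu$, where $\log n\ll\nu\le n^{o(1)}$, the threshold is
$K_n^*=\sigma_D V(\nu\log n)^{D/2}$.
Here $V$ is the Fisher volume of the latent space and $\sigma_D$ is a universal constant, given by the optimal sphere packing in dimensions $1$, $8$ and $24$. Just above the threshold, the law of the whole network is within $o(1)$ of a block model in total variation, so no valid test has nontrivial power. Just below it, a test that does not know the alternative, and places no condition on the null parameters, has power tending to one. The threshold is sharp for models without degree correction and for degree-corrected models with a balanced kernel, and it has the right order for the others. For polynomial kernels, such as those of mixed membership models, we also find the order down to large constant degree, where it is $(\log n/\log\log n)^D$. All results hold for Bernoulli and for Poisson edges.
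\end{abstract}

\section{Introduction}

Block models are used in two ways. One takes them literally, as saying that nodes come in a few types. The other treats them as approximations that improve as blocks are added~\cite{OW,GLZ}. Goodness-of-fit testing connects the two uses, since one can increase the number of communities $K$ until the data no longer contradict the model.

Zhang and Amini~\cite{ZA} carried this out for the DCSBM of~\cite{KN}. They proved that their adjusted chi-square test detects a general degree-corrected latent variable model (DCLVM), and they found that nearly all the Facebook-100 networks reject every $K<25$. Their guarantees are geared to bounded $K$, and their null distribution requires accurately recovered labels. This leaves a basic question. If a network has a continuum of node types, how far can the rejections go on? Equivalently, how many communities does a block model need in order to be statistically adequate?

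Approximation theory suggests a huge number. Rounding $D$-dimensional positions to $K$ points perturbs the edge probabilities by a relative amount $K^{-1/D}$. With about $n\nu$ edges, this argument gives indistinguishability only for $K\gg(n\nu)^{D/2}$. We show that the correct answer has $\log n$ in place of $n$, and we find the leading constant.

\subsection{Our contributions}

Theorem~\ref{thm:main} establishes a phase transition at $K_n^*=\sigma_DV(\nu\log n)^{D/2}$. For $K\ge(1+\eps)K_n^*$ we construct a $K$-community model that no procedure can distinguish from the DCLVM. For $K\le(1-\eps)K_n^*$ we give a test that separates the DCLVM from all $K$-community DCSBMs at once. These include models with tiny communities, nearly identical communities and arbitrary degree parameters. Such generality is needed because, near the threshold, neighboring communities of the approximating model are closer together, by a factor $\sqrt{\log n}$, than the accuracy with which a node can be located.

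As an example, place the nodes uniformly on a circle and join $i$ to $j$ with probability $(\nu/n)(1+a\cos(x_i-x_j))$, where $0<a<1$. The threshold is then
\begin{equation}\label{eq:circle}
K_n^*=\sqrt{\bigl(1-\sqrt{1-a^2}\,\bigr)\,\nu\log n}.
\end{equation}

Applied sequentially, the test gives a lower confidence bound for the number of communities. Under the DCLVM, no valid bound exceeds it to first order (Corollary~\ref{cor:seq}). Theorem~\ref{thm:low} treats degrees between a large constant and $O(\log n)$.

\subsection{Related work}

Goodness-of-fit tests for block models have been built from extreme eigenvalues~\cite{BS,Lei}, maximal deviations~\cite{Hu}, compressed rows~\cite{ZA} and cycle counts~\cite{JKLW,JKTW}. The rank test of~\cite{Wu} allows growing $K$ when degrees are polynomially large. Another line of work tests latent geometry against the Erd\H{o}s--R\'enyi model as the dimension grows~\cite{BDER,MWX}. We are not aware of an earlier result that determines even the order of the threshold studied here.

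The closest results concern i.i.d.\ data. Moment matching shows that a Gaussian mixture is indistinguishable from one with few components~\cite{GV,Zh}. Polyanskiy and Wu~\cite{PW} call the required number the statistical degree. Ma, Wu and Yang~\cite{MWY} determine it, up to constant factors, for univariate Gaussian mixtures. We borrow local moment matching from these papers, and the rank of moment matrices from~\cite{Lin,MWY}. One-sided inference on the number of mixture components goes back to~\cite{Don}. Node splitting and row compression are taken from~\cite{ZA}, and our column partition is a weak regularity partition in the spirit of~\cite{FK}.

The link between cubature and sphere packing is also known. It appears in the linear programming bounds for designs~\cite{DGS,Yu}, and recently in work on stealthy point processes~\cite{CCV} and on sampling~\cite{Hua}. Proposition~\ref{prop:sigma} adapts that argument. What is new is that this extremal problem governs a testing threshold for networks.

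\medskip
Section~\ref{sec:model} defines the model and the threshold, Section~\ref{sec:test} describes the test, and Section~\ref{sec:cons} states the main results. The proofs are in the appendices.

\section{Latent variable alternatives}\label{sec:model}

\subsection{The model}

The adjacency matrix $A$ is symmetric with zero diagonal. Given the node parameters, its entries above the diagonal are independent, and either all Bernoulli or all Poisson. A \emph{$K$-community DCSBM} has $\E A_{ij}=\theta_i\theta_jB_{z_iz_j}$ for some $z\in[K]^n$, some $\theta\in\R_+^n$ and some symmetric nonnegative $B$. Empty communities are allowed, and nothing else is assumed.

The alternative is the DCLVM of~\cite{ZA} with i.i.d.\ node parameters:
\begin{equation}\label{eq:model}
\E[A_{ij}\mid x,\theta]=\frac{\nu}{n}\,\theta_i\theta_j\,g(x_i,x_j).
\end{equation}
The positions $x_i$ are drawn from a law $\mu$ on $\X\subset\R^D$. Independently, the $\theta_i$ are drawn from a law on $[\tau,1]$, $\tau>0$, which has mean $\bar\theta$ and whose support contains $1$. Only $\nu=\nu_n$ depends on $n$. Let $\pr_\mu$ be the law of $A$. If $\mu'$ has at most $K$ atoms, then $\pr_{\mu'}$ is a $K$-community DCSBM with random labels and degree parameters.

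Define the degree function and the connection profile by
\[
\lambda(x)=\bar\theta\int g(x,y)\,\mu(dy),\qquad p(x,y)=\frac{\bar\theta g(x,y)}{\lambda(x)}.
\]
The kernel is \emph{balanced} if $\lambda$ is constant, so that $\theta$ carries all the variation in expected degree. For a positive kernel $\kappa$, its Fisher information and Fisher volume are
\[
I_\kappa(x)=\int\frac{\nabla_x\kappa(x,y)\nabla_x\kappa(x,y)^{T}}{\kappa(x,y)}\,\mu(dy),\qquad V(\kappa)=\int_\X\sqrt{\det I_\kappa(x)}\,dx .
\]

\begin{assum}\label{as:1}
The set $\X$ is the closure of a bounded open set $U$ whose boundary is Lebesgue null. Moreover:
\begin{enumerate}[(a)]
\item Smoothness: $\mu$ has a density $f$ that is positive and real analytic on $U$. The kernel $g$ is symmetric, positive and real analytic on a neighborhood of $\X\times\X$.
\item Identifiability: For each $x\in U$, the matrix $I_p(x)$ is invertible, and $p(x,\cdot)\ne p(x',\cdot)$ for all $x'\in\X\setminus\{x\}$.
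\end{enumerate}
\end{assum}

Since $\bar\theta I_g=\lambda I_p+\nabla\lambda\nabla\lambda^T/\lambda$, the matrix $I_g$ is also invertible on $U$. The assumption covers the kernel $e^{-|x-y|^2}$ used in~\cite{ZA}, with a Gaussian mixture truncated to a ball. It covers the mixed membership kernel $x^TBy$, with Dirichlet memberships and an invertible $B$ with positive entries. In polar coordinates, it covers the balanced kernel $e^{\ip{x,y}}$ with uniform positions on a sphere.

\subsection{The threshold}

Write $\hat F(\xi)=\int F(x)e^{-i\xi\cdot x}dx$. We call a Schwartz function \emph{band-limited} if $\hat F$ has compact support in the open unit ball.

\begin{defn}
A positive Radon measure $\Lambda$ on $\R^D$ is \emph{exact} if $\int F\,d\Lambda=\int F\,dx$ for all band-limited $F$. Let $N(r)$ be the smallest number of support points that an exact measure can have in $(0,r)^D$. Set
\[
\sigma_D=\sup_{r>0}\frac{N(r)}{r^D},\qquad V=V(\bar\theta g),\qquad K_n^*=\sigma_D\,V\,(\nu\log n)^{D/2}.
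\]
\end{defn}

Let $\delta_D^{\rm lat}$ be the largest center density of a lattice packing in $\R^D$, that is, the number of unit-radius balls per unit volume. Let $\delta_D^{\rm LP}$ be the Cohn--Elkies bound~\cite{CE}. This is the infimum of $2^{-D}\varphi(0)/\hat\varphi(0)$ over real Schwartz functions $\varphi$ with $\hat\varphi\ge0$, $\hat\varphi(0)>0$, and $\varphi\le0$ outside the unit ball.

\begin{prop}\label{prop:sigma}
For every $D$, we have $0<(4\pi)^{-D}/\delta_D^{\rm LP}\le\sigma_D\le(4\pi)^{-D}/\delta_D^{\rm lat}$.
\end{prop}

The two densities are both $1/2$ for $D=1$, both $1/16$ for $D=8$~\cite{Via}, and both $1$ for $D=24$~\cite{CKMRV}. Therefore
\[
\sigma_1=\frac1{2\pi},\qquad\sigma_8=\frac{16}{(4\pi)^8},\qquad\sigma_{24}=\frac1{(4\pi)^{24}}.
\]
The preprint~\cite{OAI} announces equality for $D=2$, which would give $\sigma_2=\sqrt3/(8\pi^2)$. Nothing below depends on it. In the circle example $I_g\equiv1-\sqrt{1-a^2}$, which gives~\eqref{eq:circle}.

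\section{Network histogram test}\label{sec:test}

For $\beta\in\R_+^L$, let $\poi(\beta)$ be the law of independent Poisson variables with means $\beta_\ell$. A \emph{ray} is a set $\{t\rho:t\ge0\}$, where $\rho$ is a probability vector. Let $\Mc_K$ be the set of mixtures $\int\poi(\beta)\,G(d\beta)$ in which the probability measure $G$ is carried by at most $K$ rays.

Under a Poisson DCSBM, the compressed rows of one community have means on one ray. Instead of estimating which row belongs to which ray, we compare the histogram of all the rows with $\Mc_K$.

\begin{alg}\label{alg:test}
The inputs are $A$, $K$, a level $\alpha$ and a degree cap $b\ge2$. Put $L=\lceil\sqrt{\log n/\log b}\,\rceil$ and $\nt=\lfloor nb^{-L}\rfloor$, which we assume to be positive.
\begin{enumerate}
\item (Sampling) Draw $S_2\subset[n]$ uniformly among sets of size $\nt$, and let $S_1=[n]\setminus S_2$.
\item (Column labels) Choose $\yh\in[L]^{S_1}$ to minimize $\|A_{S_1S_1}(\mathrm{Id}-\Pi_y)\|_\square$ over $y$. Here $\Pi_y$ averages over the classes of $y$, and $\|P\|_\square=\max\{u^TPv:\|u\|_\infty,\|v\|_\infty\le1\}$.
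\item (Compression) For $i\in S_2$, let $X_{i\ell}=\sum_{j\in S_1}A_{ij}1\{\yh_j=\ell\}$. Let $\hat P$ be the empirical mass function of the vectors $X_i\in\mathbb N^L$.
\item Reject if all degrees are at most $b$ and
\[
T_K:=\sqrt{\nt}\,\inf_{Q\in\Mc_K}\|\hat P-Q\|_2>1+\sqrt{\log(1/\alpha)}.
\]
\end{enumerate}
\end{alg}

\begin{prop}[Level]\label{prop:level}
Under every $K$-community DCSBM, Algorithm~\ref{alg:test} rejects with probability at most $\alpha$ for Poisson edges, and at most $\alpha+8K^2b^{2-L}+e^{-b/4}$ for Bernoulli edges.
\end{prop}

From now on we assume
\begin{equation}\label{eq:tune}
\alpha\ge1/n,\qquad b=n^{o(1)},\qquad \nu+\log n=o(b).
\end{equation}
The choice $b=e^{\sqrt{\log n}}$ serves for all polylogarithmic degrees. Under~\eqref{eq:tune}, $L\to\infty$ and $b^L=n^{o(1)}$. The Bernoulli level is then $\alpha+o(1)$ for all $K\le b^D$, a range that contains all our thresholds.

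\section{Consistency and its limit}\label{sec:cons}

\subsection{The sharp threshold}

\begin{thm}\label{thm:main}
Let Assumption~\ref{as:1} hold, with $\nu/\log n\to\infty$ and $\nu=n^{o(1)}$. Fix $\eps>0$.
\begin{enumerate}[(a)]
\item There are probability measures $\mu'=\mu'_n$ on $\X$, with at most $(1+\eps)K_n^*$ atoms for large $n$, such that $\TV(\pr_\mu,\pr_{\mu'})\to0$. Hence, for $K\ge(1+\eps)K_n^*$, every test of level $\alpha$ over the $K$-community DCSBMs has power at most $\alpha+o(1)$ against $\pr_\mu$.
\item Suppose that $\theta_i\equiv1$ or that the kernel is balanced. If $K\le(1-\eps)K_n^*$, then Algorithm~\ref{alg:test} rejects with $\pr_\mu$-probability tending to one.
\item In general, the conclusion of (b) holds with $V$ replaced by $(\min_\X\lambda)^{D/2}V(p)>0$ in the definition of $K_n^*$.
\end{enumerate}
\end{thm}

The following heuristic explains the formula. The edges of a node locate it up to a Gaussian error with covariance $(\nu\bar\theta I_g)^{-1}$. In coordinates where this error is standard, a ripple of frequency $\xi$ in the latent density is damped by $e^{-|\xi|^2/2}$. With $n$ nodes, it is visible when $|\xi|<\sqrt{\log n}$. The atoms of $\mu'$ must therefore integrate all lower frequencies correctly, and $\sigma_D$ is the cost of doing so.

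\begin{cor}[Sequential testing]\label{cor:seq}
Let $\hat K$ be the smallest $K$ that Algorithm~\ref{alg:test} does not reject, with $\alpha=1/n$. In the setting of Theorem~\ref{thm:main}(b), $\hat K/K_n^*\to1$ in $\pr_\mu$-probability.

Moreover, let $\tilde K$ be any statistic such that, for all $K$, we have $\pr(\tilde K>K)\le\alpha'$ under every $K$-community DCSBM. Then $\pr_\mu(\tilde K>(1+\eps)K_n^*)\le\alpha'+o(1)$.
\end{cor}

Indeed, $T_K$ is nonincreasing in $K$, so $\hat K>K$ exactly when $K$ is rejected. The corollary then follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:level}. Under latent geometry, the selected number of communities thus measures the dimension and the volume of the latent space.

\subsection{Bounded and logarithmic degrees}

Let $\Delta_n=\log n\big/\log\bigl(e+\nu^{-1}\log n\bigr)$.

\begin{thm}\label{thm:low}
Under Assumption~\ref{as:1} there is a constant $\nu_0$ with the following property. For each $C_0$ there are $c,C>0$ such that, whenever $\nu_0\le\nu\le C_0\log n$:
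\begin{enumerate}[(a)]
\item There are measures $\mu'$ with at most $C(\log n)^D$ atoms such that $\TV(\pr_\mu,\pr_{\mu'})\to0$. If $g$ is a polynomial, then $C\Delta_n^D$ atoms suffice.
\item If $K\le c\Delta_n^D$, then Algorithm~\ref{alg:test} rejects with $\pr_\mu$-probability tending to one.
\end{enumerate}
\end{thm}

The bounds match for all kernels when $\nu\asymp\log n$, and for polynomial kernels throughout.

\subsection{Comparison with the existing literature}

Theorem~4 of~\cite{ZA} shows that the adjusted chi-square statistic diverges under a DCLVM. Its normal calibration is proved for Poisson edges, $\nu\gtrsim\log n$ and recoverable labels. The tests of~\cite{JKTW} separate the DCSBM from mixed membership models with a given number of communities. Our results follow the comparison up to the largest possible $K$. Beyond that point, a test that rejects the DCLVM with probability tending to one has worst-case type~I error tending to one.

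Tests of the rank of the mean matrix, such as~\cite{Wu}, answer a different question. In the circle example the rank is three, while $K_n^*\to\infty$.

For $D=1$, our rates agree in form with those of~\cite{MWY} for Gaussian mixtures on an interval of length $\sqrt\nu$. In a network, however, the rows are dependent, and the law of each row depends on the unknown positions of the other nodes. Constant-factor arguments also do not show that a sharp threshold exists.

\begin{rem}[Limitations]
The results are information-theoretic. Steps 2 and 4 of Algorithm~\ref{alg:test} are nonconvex, and we do not claim polynomial running time or accuracy at practical sample sizes. We do not treat polynomially large degrees. For an unbalanced kernel with nonconstant $\theta$, we obtain the order of the threshold but not its constant.
\end{rem}

\appendix

\section{Proofs of the main results}

Constants $c,C>0$ do not depend on $n$. They may depend on the model and on auxiliary parameters that have already been fixed. We write $|W|$ for Lebesgue measure.

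In each dimension, fix a band-limited $F_0\ge0$ that is at least $1$ on the unit ball. The square of a suitable real function with narrow spectrum will do. Integrating translates of $F_0$ shows that all exact measures give mass at most $C$ to every unit ball.

\subsection{Proof of Theorem~\ref{thm:main}(a)}\label{app:upper}

We first reduce the comparison of two networks to a comparison of single rows. We then build $\mu'$ from rescaled exact measures on most of $\X$, and by moment matching on the rest.

\paragraph{Decoupling the rows}
Fix $M\ge2\|g\|_\infty$ and put $q=g/M$. Generate a graph $H$ from~\eqref{eq:model} with the constant $M$ in place of $g$. Keep each edge $ij$ of $H$, treating parallel edges separately, with probability $q(x_i,x_j)$. The result has the law of $A$, and $H$ is independent of the positions.

Fix $H$ and a node. For an edge $e$ at this node, let $y_e$ be the position of its other end, and let $Y_e$ indicate that it is kept. The data $\omega=(y_e,Y_e)_e$ have likelihood
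\[
\Lc_\omega(x)=\prod_eq(x,y_e)^{Y_e}\bigl(1-q(x,y_e)\bigr)^{1-Y_e}.
\]
Put $R_\mu(\omega)=\int\Lc_\omega\,d\mu$. The neighbors will have independent positions, each with law $\mu$ or $\mu'$. We write $d\omega$ for the law of $(y_e)$ times counting measure on $(Y_e)$.

We use three lemmas, proved in Appendix~\ref{app:aux}.

\begin{lem}\label{lem:color}
Let $\mathcal H$ be a set of graphs of maximum degree at most $\Delta$. Suppose that $\int(\sqrt{R_\mu}-\sqrt{R_{\mu'}})^2d\omega\le\epsilon^2$ for every $H\in\mathcal H$, every node, and every assignment of $\mu$ or $\mu'$ to its neighbors. Then
\[
\TV(\pr_\mu,\pr_{\mu'})\le\pr(H\notin\mathcal H)+\epsilon\sqrt{n(\Delta+1)}.
\]
\end{lem}

\begin{lem}\label{lem:match}
For each $C_1$ there is $C_2$, depending only on $C_1$, $g$, $\X$ and $M$, with the following property. Let $\mu_0$ be a measure on $\X$ of mass at most one, and take a grid of cubes of diameter $h\le1/C_2$. On each cube, $\mu_0$ can be replaced by a positive measure of equal mass with at most $(C_2\log n)^D$ atoms, lying in $\X$ and in the closed cube, so that the resulting measure $\mu_0'$ satisfies
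\[
\sum_{(Y_e)}\Bigl|\int\Lc_\omega\,d(\mu_0-\mu_0')\Bigr|\le n^{-4}
\]
for all $(y_e)$ and all degrees $d\le C_1h^{-2}\log n$.
\end{lem}

\begin{lem}\label{lem:cub}
For each $\eta\in(0,1)$ there is $C$ such that, for all exact $\Lambda$, all $F\in C_c^\infty(\R^D)$ and all even $k>D$,
\[
\Bigl|\int F\,d\Lambda-\int F\,dx\Bigr|\le Ck^{2D+1}(1+\eta)^k\max_{|v|=1}\|\partial_v^kF\|_1 .
\]
\end{lem}

Fix a small $\eta>0$. Take $M$ so large that $(1+\eta/10)M/(M-\|g\|_\infty)\le1+\eta/4$. Let $\mathcal H$ consist of the graphs with maximum degree at most $\Delta=(1+\eta/10)M\bar\theta\nu$ and edge multiplicities at most two. Since $\log n\ll\nu\le n^{o(1)}$, we have $\pr(H\in\mathcal H)\to1$.

\paragraph{Constructing the atoms}
Write $I=\bar\theta I_g$, and let $\eta'>0$ be chosen later. Apply Vitali's covering theorem to a compact subset of $U$ of nearly full measure. This gives finitely many disjoint boxes, centered in that subset,
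\[
W_a=x_a+\delta_aJ_a^{-1/2}[-1,1]^D\subset U,\qquad J_a=(1+\eta)I(x_a),
\]
and slightly smaller concentric boxes $W_a^-$, such that $Z=\X\setminus\bigcup_a\inte W_a^-$ has $|Z|<\eta'$. The diameters can be as small as we wish. In particular we can arrange $\sum_a|W_a|\sqrt{\det J_a}\le(1+\eta)^DV$.

Let $k=2\lceil(\log n)/2\rceil$. Choose smooth $\chi_a:\R^D\to[0,1]$, equal to $1$ on $W_a^-$ and supported in a fixed compact subset of $\inte W_a$, with
\begin{equation}\label{eq:cutoff}
|\partial_w^j\chi_a|\le(Ck|w|)^j,\qquad0\le j\le k,\ w\in\R^D.
\end{equation}
These standard cutoffs are obtained by convolving the indicator of an intermediate box with $k$ smooth bumps of radius $c/k$; see~\cite[Section~1.4]{Hor}.

Put $s=(1+\eta)^2$ and $\Sigma_a=s\sqrt{k\nu}\,J_a^{1/2}$, so that $\Sigma_aW_a$ is a cube, of side $r$ say. Take an exact measure with $N(r)\le\sigma_Dr^D$ support points in its interior. Let $\Lambda_a$ be its image under $\Sigma_a^{-1}$, divided by $\det\Sigma_a$. Apply Lemma~\ref{lem:match} to $\mu_0=(1-\sum_a\chi_a)\mu$, with $h=\sqrt{(\log n)/\nu}$ and $C_1=2M$. Define
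\[
\tilde\mu=\mu_0'+\sum_a\chi_af\Lambda_a,\qquad\mu'=\tilde\mu/\tilde\mu(\X).
\]

The boxes contain at most $\sigma_D\sum_a|W_a|\det\Sigma_a\le((1+\eta)^{3D}+o(1))K_n^*$ atoms. The measure $\mu_0$ is carried by the compact set $Z$, which meets at most $\eta'(\sqrt D/h)^D$ grid cubes for large $n$. So $\mu_0'$ has at most $\eta'(C_2\sqrt D)^D(\nu\log n)^{D/2}$ atoms. Since $C_2$ does not depend on $\eta'$, we can choose $\eta$ and then $\eta'$ so that the total is at most $(1+\eps)K_n^*$.

\paragraph{Controlling the error on a box}
Fix $\delta>0$. Let $E$ be holomorphic near $\{x+iy:x\in W_a,\ |y|\le\delta\}$ and positive on $W_a$, and suppose that on this set
\begin{equation}\label{eq:growth}
|E(x+iy)|\le2E(x)\exp(\nu y^TJ_ay/2).
\end{equation}
We claim that for large $n$, uniformly over such $E$,
\begin{equation}\label{eq:box}
\Bigl|\int\chi_aE\,d\Lambda_a-\int\chi_aE\,dx\Bigr|\le\epsilon_n\int_{W_a}E\,dx,\qquad\epsilon_n=n^{-\frac12-\frac12\log(1+\eta)}.
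\end{equation}

Let $w=\Sigma_a^{-1}v$ with $|v|=1$. Then $\nu w^TJ_aw=1/(s^2k)$ and $k|w|=O(\sqrt{k/\nu})\to0$. Apply Cauchy's formula to $z\mapsto E(x+zw)$ on the circle $|z|=sk$. There the exponent in~\eqref{eq:growth} is at most $k/2$, and the real shifts keep the support of $\chi_a$ inside $W_a$. Integrating over $x$ gives, for every $j\ge0$,
\[
\int_{\operatorname{supp}\chi_a}|\partial_w^jE|\le2\,j!\,(sk)^{-j}e^{k/2}\int_{W_a}E .
\]
By Leibniz's rule, \eqref{eq:cutoff} and Stirling's formula,
\[
\|\partial_w^k(\chi_aE)\|_1\le\frac{2\,k!\,e^{k/2}}{(sk)^k}\sum_{j\ge0}\frac{(Ck|w|\cdot sk)^j}{j!}\int_{W_a}E=s^{-k}e^{-k/2+o(k)}\int_{W_a}E.
\]
Lemma~\ref{lem:cub}, after the change of variables $\Sigma_a$, bounds the left side of~\eqref{eq:box} by $(1+\eta)^{-k}e^{-k/2+o(k)}\int_{W_a}E$. This proves the claim.

For fixed real $u$ and small $\delta$, the function $E(x)=f(x)e^{u\cdot x}$ satisfies~\eqref{eq:growth}. Taking $u=0$ gives $|\tilde\mu(\X)-1|\le\epsilon_n$. Taking general $u$, and using $h\to0$, shows that the Laplace transforms of $\mu'$ converge to that of $\mu$. Hence $\mu'\to\mu$ weakly.

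\paragraph{Controlling the likelihood}
Let $\mathcal G_a$ be the event that $-\nabla^2\log\Lc_\omega(x_a)\preceq(1+\eta/2)\nu I(x_a)$. The left side is a sum of at most $\Delta$ bounded terms, which are independent across distinct neighbors given the position $x$ of the node. If $x=x_a$ and $y_e\sim\mu$, each term has mean
\[
\int\frac{\nabla q\nabla q^T}{q(1-q)}(x_a,y)\,\mu(dy)\preceq\frac{I_g(x_a)}{M-\|g\|_\infty}.
\]
Moving $x$ within $W_a$ changes this mean by $O(\operatorname{diam}W_a)$. Replacing $\mu$ by $\mu'$ changes it by $o(1)$. For small boxes, the mean of the sum is therefore at most $(1+\eta/3)\nu I(x_a)$. Hoeffding's inequality gives
\begin{equation}\label{eq:bad}
\sup_{x\in W_a}\int1\{\omega\notin\mathcal G_a\}\,\Lc_\omega(x)\,d\omega\le Ce^{-c\nu}.
\end{equation}

On a fixed complex neighborhood of $\X$, the third derivatives of $\log\Lc_\omega$ are at most $C\nu$. So if the boxes and $\delta$ are small, then on $\mathcal G_a$ we have $-\operatorname{Re}\nabla^2\log\Lc_\omega(x+iy)\preceq\nu J_a$ for $x\in W_a$ and $|y|\le\delta$. Expand $\log\Lc_\omega(x+iy)$ in $y$. The linear term is purely imaginary, so $|\Lc_\omega(x+iy)|\le\Lc_\omega(x)e^{\nu y^TJ_ay/2}$. Thus $E=f\Lc_\omega$ satisfies~\eqref{eq:growth} on $\mathcal G_a$.

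\paragraph{Putting the pieces together}
The boxes are disjoint, so~\eqref{eq:box} gives $|R_{\tilde\mu}-R_\mu|\le\epsilon_nR_\mu+\mathrm{err}$, where
\[
\mathrm{err}(\omega)=\Bigl|\int\Lc_\omega\,d(\mu_0-\mu_0')\Bigr|+\sum_a1\{\omega\notin\mathcal G_a\}\int_{W_a}\Lc_\omega\,d(\mu+\tilde\mu).
\]
By Lemma~\ref{lem:match} and~\eqref{eq:bad}, $\int\mathrm{err}\,d\omega\le2n^{-4}$ for large $n$. Now use $(\sqrt u-\sqrt v)^2\le\min\{(u-v)^2/v,|u-v|\}$, according to whether $\mathrm{err}\le\epsilon_nR_\mu$ or not. This gives
\[
\int\bigl(\sqrt{R_{\tilde\mu}}-\sqrt{R_\mu}\bigr)^2d\omega\le4\epsilon_n^2+4n^{-4}.
\]
Normalizing $\tilde\mu$ adds $O(\epsilon_n)$ to the Hellinger distance. By Lemma~\ref{lem:color},
\[
\TV(\pr_\mu,\pr_{\mu'})\le o(1)+C\epsilon_n\sqrt{n\nu}\to0,
\]
because $\nu=n^{o(1)}$. The statement about tests follows, since $\pr_{\mu'}$ is a mixture of null distributions.\qed

\subsection{Proofs of Theorem~\ref{thm:main}(b) and (c)}\label{app:lower}

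We show that acceptance forces an accurate approximation of a continuous Poisson mixture by a member of $\Mc_K$. We then count the rays that such an approximation needs.

\paragraph{Reduction to a mixture problem}
Bernoulli and Poisson variables with the same mean $t$ can be coupled to differ with probability at most $t^2$. At a total cost $O(\nt\nu^2/n)=o(1)$, we may therefore take the entries of $A_{S_2S_1}$ to be Poisson. Condition on $S_1$, on $A_{S_1S_1}$ and on the parameters of the nodes in $S_1$. The vectors $X_i$ are then i.i.d.\ with law
\[
P_*=\E_{\theta,x}\poi(\nu\theta\beta_x),\qquad\beta_{x,\ell}=\frac1n\sum_{j\in S_1}\theta_jg(x,x_j)1\{\yh_j=\ell\}.
\]

With probability tending to one, all degrees are at most $b$, and $\sqrt{\nt}\,\|\hat P-P_*\|_2\le1+\sqrt{\log n}$ by~\eqref{eq:mcd} below. The vectors in $\mathbb N^L$ with sum at most $b$ number at most $(b+1)^L=n^{o(1)}$, and their complement has $P_*$-mass at most $e^{-b}$. Also $\|Q-P_*\|_1=2\sum(P_*-Q)_+$. By Cauchy--Schwarz, outside an event of probability $o(1)$, acceptance implies
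\begin{equation}\label{eq:close}
\|Q-P_*\|_1\le n^{-1/2+o(1)}\quad\text{for some }Q\in\Mc_K.
\end{equation}

\paragraph{Controlling the column labels}
The labels only need to locate the nodes roughly.

\begin{lem}\label{lem:labels}
For each $\epsilon>0$ there are $\nu_0$ and $L_0$ such that, if $\nu\ge\nu_0$ and $L\ge L_0$, then with probability tending to one there are $\hat x_1,\dots,\hat x_L\in\X$ with $n^{-1}\sum_{j\in S_1}|\hat x_{\yh_j}-x_j|\le\epsilon$.
\end{lem}

For $\beta\in\R^L$ and a function $\psi$ on $\X$, write $\ip{\beta,\psi}=\sum_\ell\beta_\ell\psi(\hat x_\ell)$. When $\nu\to\infty$, the error in Lemma~\ref{lem:labels} tends to zero in probability. So does the bounded Lipschitz distance between $n^{-1}\sum_{j\in S_1}\theta_j\delta_{x_j}$ and $\bar\theta\mu$. It is therefore enough to bound $K$ from below along deterministic sequences for which both quantities tend to zero and~\eqref{eq:close} holds. Along such a sequence, by equicontinuity,
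\begin{equation}\label{eq:C1}
\ip{\beta_x,\psi}\to\int\psi(y)\kappa(x,y)\,\mu(dy)\quad\text{for every continuous }\psi,
\end{equation}
with $\kappa=\bar\theta g$. The convergence is in $C^1$: the functions of $x$ and their gradients converge uniformly on $\X$.

\begin{prop}[Counting rays]\label{prop:rays}
Let $m/\log n\to\infty$ and $m=n^{o(1)}$. Let $x\mapsto\beta_x\in\R_+^L$ be any sequence of maps satisfying~\eqref{eq:C1} in $C^1$, with $\kappa=g$ or $\kappa=p$. Let $w_n:\X\to[0,1]$ converge uniformly to a positive continuous function $w$. Suppose that $G$ is a positive measure of mass at most one, carried by $K$ rays, and that
\[
\Bigl\|\int\poi(m\beta)\,G(d\beta)-\int\poi(m\beta_x)\,w_n(x)\,\mu(dx)\Bigr\|_1\le n^{-1/2+o(1)}.
\]
Then $K\ge(1-o(1))\,\sigma_DV(\kappa)(m\log n)^{D/2}$.
\end{prop}

If $\theta_i\equiv1$, part (b) follows by taking $m=\nu$, $\kappa=g$ and $w_n=1$.

For general $\theta$, let $\lambda_0=\min_\X\lambda$, fix a small $\eta$, and put $m=(1-3\eta)\lambda_0\nu$. Take a continuous $\varpi:\R_+\to[0,1]$ that is $0$ below $(1-2\eta)\lambda_0$ and $1$ above $(1-\eta)\lambda_0$. Regard a vector $X\in\mathbb N^L$ with sum $d$ as $d$ items with labels in $[L]$. Discard it with probability $1-\varpi(d/\nu)$. Otherwise, draw $d'\sim\poi(m)$ and keep a uniformly random subset of $\min(d,d')$ items.

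This operation contracts $\ell_1$ distances. It maps $\poi(t\rho)$, for a probability vector $\rho$, to $\E[\varpi(d/\nu)]\poi(m\rho)$ up to an $\ell_1$ error $Ce^{-c\nu}$, uniformly in $t$ and $\rho$. Applied to~\eqref{eq:close}, it produces the setting of Proposition~\ref{prop:rays}, with $\beta_x/\ip{\beta_x,1}$ in place of $\beta_x$, with $\kappa=p$, and with $w(x)=\E\varpi(\theta\lambda(x))$. This $w$ is positive because $1$ is in the support of $\theta$. Letting $\eta\to0$ proves (c). For a balanced kernel, $\bar\theta g=\lambda_0p$, so $V=\lambda_0^{D/2}V(p)$. This completes (b).\qed

\subsubsection{Proof of Proposition~\ref{prop:rays}}

The proof has four steps. We choose local coordinates, separate the neighborhoods, compare Fourier transforms, and rescale to obtain an exact measure. Fix a small $\eta>0$.

\paragraph{Local coordinates}
Let $x_0\in U$. The coordinates of $I_\kappa(x_0)^{-1/2}\nabla_x\log\kappa(x_0,\cdot)$ are orthonormal in $L^2(\kappa(x_0,\cdot)\mu)$. The constant $1$ is not in their span, because $I_p(x_0)$ is invertible. Applying Gram--Schmidt to it gives a $(D+1)$th orthonormal function. Call the resulting vector $\phi:\X\to\R^{D+1}$, and put
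\[
\Phi(x)=\int\phi\,\kappa(x,\cdot)\,d\mu,\qquad\Phi_n(x)=\ip{\beta_x,\phi}.
\]
Let $\pi:\R^{D+1}\to\R^D$ drop the last coordinate, and let $\mathsf r(z)=\pi z/z_{D+1}$, which is constant along rays.

At $x_0$, the map $\pi\Phi$ has derivative $I_\kappa(x_0)^{1/2}$, while the last coordinate of $\Phi$ is nonzero and has zero gradient. So $\mathsf r\circ\Phi$ also has an invertible derivative there. Since $\Phi_n\to\Phi$ in $C^1$, the following hold on every sufficiently small ball around $x_0$:
\begin{enumerate}[(i)]
\item The maps $\pi\Phi$ and $\mathsf r\circ\Phi$, and for large $n$ the maps $\pi\Phi_n$ and $\mathsf r\circ\Phi_n$, are uniformly bi-Lipschitz diffeomorphisms onto their images.
\item $\int\phi\phi^T\kappa(x,\cdot)\,d\mu\preceq(1+\eta)\mathrm{Id}$.
\item $|\det(\pi\Phi)'(x)|\ge(1-\eta)\sqrt{\det I_\kappa(x)}$.
\end{enumerate}
By Vitali's theorem, there are finitely many disjoint closed balls $B_a$ of this kind with
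\begin{equation}\label{eq:vit}
\sum_a\int_{B_a}\sqrt{\det I_\kappa}\ge(1-\eta)V(\kappa).
\end{equation}
We may assume that (i)--(iii) hold on slightly larger disjoint closed balls $B_a^+\subset U$. Each ball has its own $\phi$.

\paragraph{Separating the balls}
Choose a continuous vector-valued function $\Psi$ whose coordinates include $1$ and the entries of all the matrices $\phi\phi^T$. Put $\Gamma(x)=\int\Psi\kappa(x,\cdot)\,d\mu$. By Assumption~\ref{as:1}(b) and compactness, finitely many further coordinates ensure that $\Gamma(x)$ and $\Gamma(x')$ are not proportional when $x\in B_a$ and $x'\in\X\setminus\inte B_a^+$. Define
\[
\mathcal E_a=\{\beta\in\R_+^L:\dist(\ip{\beta,\Psi},\Gamma(B_a))\le2\delta\}.
\]
For a small fixed $\delta$ and large $n$, three properties hold. No ray meets two of the sets $\mathcal E_a$. If $\beta_x\in\mathcal E_a$, then $x\in B_a^+$. Finally, $\ip{\beta,\phi\phi^T}\preceq(1+2\eta)\mathrm{Id}$ on $\mathcal E_a$.

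Let $K_a$ be the number of rays of $G$ that meet $\mathcal E_a$, so that $\sum_aK_a\le K$. Fix $a$ from now on.

\paragraph{Controlling Fourier transforms}
Put $m'=(1-\eta)m$ and $h^{-2}=(1-4\eta)m'\log n$. Thin $X\sim\poi(m\beta)$ into independent vectors $X'\sim\poi(\eta m\beta)$ and $X''\sim\poi(m'\beta)$. Consider the events
\[
\mathcal A=\Bigl\{\dist\Bigl(\frac{\ip{X',\Psi}}{\eta m},\Gamma(B_a)\Bigr)\le\delta\Bigr\},\qquad
\mathcal B=\bigl\{\ip{X'',\phi\phi^T}\preceq(1+3\eta)m'\,\mathrm{Id}\bigr\}.
\]
For $\xi\in\R^{D+1}$ with $|\xi|\le1$, let
\[
Z_\xi=\prod_\ell\Bigl(1+\frac{i\,\xi\cdot\phi(\hat x_\ell)}{m'h}\Bigr)^{X''_\ell}.
\]
The Poisson generating function gives $\E_\beta Z_\xi=e^{i\xi\cdot\ip{\beta,\phi}/h}$, and $\E_\beta|Z_\xi|^2\le n$ for $\beta\in\mathcal E_a$. Since $|1+it|\le e^{t^2/2}$,
\[
|Z_\xi|1_{\mathcal B}\le\exp\Bigl(\frac{1+3\eta}{2m'h^2}\Bigr)\le n^{(1-\eta)/2}.
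\]

Let $v(\beta)=\pr_\beta(\mathcal A)$. Bernstein's inequality shows that $v(\beta_x)\to1$ uniformly on $B_a$, and that $\pr_\beta(\mathcal B^c)\le Ce^{-cm}$ on $\mathcal E_a$. It also shows that $v\le Ce^{-cm}$ off $\mathcal E_a$; when $\ip{\beta,1}$ exceeds a large constant, use the lower tail of $\ip{X',1}$. These bounds do not depend on $L$. By independence and Cauchy--Schwarz,
\[
\E_\beta[1_{\mathcal A}1_{\mathcal B}Z_\xi]=v(\beta)1_{\mathcal E_a}(\beta)\,e^{i\xi\cdot\ip{\beta,\phi}/h}+O(ne^{-cm})
\]
uniformly in $\beta$ and $\xi$.

Let $\Xi$ be the image of $v1_{\mathcal E_a}G$ under $\beta\mapsto\ip{\beta,\phi}$. It is carried by $K_a$ half-lines from the origin. Let $\Xi_*$ be the image under $\Phi_n$ of the measure with density $v(\beta_x)1_{\mathcal E_a}(\beta_x)w_n(x)f(x)$. This density is bounded, vanishes off $B_a^+$, and converges uniformly to $wf$ on $B_a$. Integrating the bounded statistic $1_{\mathcal A}1_{\mathcal B}Z_\xi$ against the two mixtures gives, for large $n$,
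\begin{equation}\label{eq:four}
\sup_{|\xi|\le1}\Bigl|\int e^{i\xi\cdot z/h}\,(\Xi-\Xi_*)(dz)\Bigr|\le n^{-\eta/3}.
\end{equation}

\paragraph{Rescaling}
By (i), each of the $K_a$ half-lines meets the surface $\Phi_n(B_a^+)$ at most once. Let $\mathcal Z_n\subset\R^D$ be the projection under $\pi$ of the intersection points, so that $\#\mathcal Z_n\le K_a$. Fix $r>0$ and a compact set $\mathcal C\subset\pi\Phi(\inte B_a)$. We claim that, for large $n$, every cube $u+h(0,r)^D$ whose closure meets $\mathcal C$ contains at least $N(r)$ points of $\mathcal Z_n$.

Suppose not. Along a subsequence, there are offending cubes with corners $u_n=\pi\Phi_n(x_n)$, where $x_n\to x\in\inte B_a$. Let $\iota=\Phi'(x)[(\pi\Phi)'(x)]^{-1}$. This is a linear map from $\R^D$ onto the tangent hyperplane, and $\pi\iota=\mathrm{Id}$. Push $\Xi$ and $\Xi_*$ forward by $z\mapsto(z-\Phi_n(x_n))/h$, and divide both by $h^Dw(x)f(x)/|\det(\pi\Phi)'(x)|$. Call the results $\Xi^n$ and $\Xi_*^n$.

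By (i), the measures $\Xi_*^n$ give uniformly bounded mass to unit balls. Substituting $x_n+ht$ for the position and using dominated convergence, we get $\int F\,d\Xi_*^n\to\int F(\iota u)\,du$ for every Schwartz $F$ on $\R^{D+1}$. If $F$ is band-limited, Fourier inversion and~\eqref{eq:four} give
\[
\Bigl|\int F\,d(\Xi^n-\Xi_*^n)\Bigr|\le C\|\hat F\|_1h^{-D}n^{-\eta/3}\to0,
\]
because $h^{-1}=n^{o(1)}$. Applied to translates of $F_0$, this shows that the $\Xi^n$ also give uniformly bounded mass to unit balls. A subsequence therefore converges, against all Schwartz functions, to a positive measure $\Xi^\infty$ with
\begin{equation}\label{eq:limit}
\int F\,d\Xi^\infty=\int F(\iota u)\,du\quad\text{for all band-limited }F.
\end{equation}

Let $\zeta$ be a linear form whose kernel is the range of $\iota$. In~\eqref{eq:limit}, take $F$ to be $\zeta^2$ times a translate of $F_0$. The right side vanishes, so $\Xi^\infty$ is carried by the range of $\iota$. Next take $F(z)=F_1(\pi z)F_2(t\zeta(z))$, where $F_1$ and $F_2$ are band-limited on $\R^D$ and $\R$, and $F_2(0)=1$. For small $t>0$ this $F$ is band-limited. It follows that the image of $\Xi^\infty$ under $\pi$ is exact, so it has at least $N(r)$ support points in $(0,r)^D$.

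Let $u$ be one of them, and put $u'=[(\pi\Phi)'(x)]^{-1}u$. There are points $z_n$ on the half-lines with
\[
z_n=\Phi_n(x_n)+h\iota u+o(h)=\Phi_n(x_n+hu')+o(h).
\]
By (i), $\mathsf r(z_n)=\mathsf r(\Phi_n(x_n'))$ for some $x_n'=x_n+hu'+o(h)$. So the half-line through $z_n$ meets the surface at $\Phi_n(x_n')$, and $\mathcal Z_n$ contains a point $u_n+hu+o(h)$. Doing this for $N(r)$ distinct support points contradicts the choice of the cubes. The claim follows.

At least $|\mathcal C|/(hr)^D$ cubes of a grid of side $hr$ have closures that meet $\mathcal C$. Hence $\liminf h^DK_a\ge|\mathcal C|N(r)/r^D$. Take suprema over $r$ and $\mathcal C$, and use (iii):
\[
\liminf h^DK_a\ge(1-\eta)\,\sigma_D\int_{B_a}\sqrt{\det I_\kappa}.
\]
Sum over $a$, use~\eqref{eq:vit}, and let $\eta\to0$.\qed

\subsection{Proof of Theorem~\ref{thm:low}}

\paragraph{Part (a)}
Use the graph $H$ of Appendix~\ref{app:upper}, with $M=2\|g\|_\infty$. A given degree exceeds $\Delta$ with probability at most $(eM\nu/\Delta)^\Delta$. For $\Delta=C\Delta_n$ with $C$ large, we have $\Delta/(eM\nu)\ge(e+\nu^{-1}\log n)^{1/2}$, so this probability is at most $n^{-2}$. Lemma~\ref{lem:match}, with $\mu_0=\mu$ and constant $h$, and Lemma~\ref{lem:color} now give the first assertion.

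Suppose that $g$ has degree $j$ in each argument. Given $H$ of maximum degree at most $\Delta$, the probability of any set of kept edges is a polynomial of degree at most $j\Delta$ in each $x_i$. By Carath\'eodory's theorem, some $\mu'$ on $\X$ with $O(\Delta^D)$ atoms has the same moments as $\mu$ up to that degree. The two conditional laws of $A$ then coincide.

\paragraph{Part (b)}
The reduction to~\eqref{eq:close} remains valid. Fix $x_0\in U$, and let $\phi$ be a positive multiple of $\nabla_x\log p(x_0,\cdot)$ with $|\phi|\le1$. The map $\Phi(x)=\int\phi\,p(x,\cdot)\,d\mu$ vanishes at $x_0$ and has an invertible derivative there. Put $\Phi_n(x)=\ip{\beta_x,\phi}/\ip{\beta_x,1}$.

Choose $\nu_0$ by Lemma~\ref{lem:labels}, so that with probability tending to one $\Phi_n$ is within a sufficiently small constant of $\Phi$ in $C^1$. By the inverse function theorem, the image of $\mu$ under $\Phi_n$ then dominates a fixed multiple of Lebesgue measure on a fixed cube around $0$.

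Let $k=\lfloor c_1\Delta_n\rfloor$. For a mixture $Q=\int\poi(t\rho)\,G(dt,d\rho)$, define a matrix indexed by multi-indices $\gamma,\gamma'\in\mathbb N^D$ of total degree at most $k$:
\[
\mathsf M(Q)_{\gamma\gamma'}=\int\pr(\poi(t)\ge2k)\,\ip{\rho,\phi}^{\gamma+\gamma'}\,G(dt,d\rho).
\]
It has rank at most $K$ if $Q\in\Mc_K$. Each entry is the mean of a randomized statistic bounded by one. Indeed, return zero if $X$ has fewer than $2k$ items, and otherwise multiply the appropriate coordinates of $\phi$ over distinct random items. So~\eqref{eq:close} gives
\[
\|\mathsf M(Q)-\mathsf M(P_*)\|_{\rm op}\le\tbinom{k+D}{D}n^{-1/2+o(1)}=n^{-1/2+o(1)}.
\]

Under $P_*$ we have $t\ge c\nu$. Therefore
\[
\pr(\poi(t)\ge2k)\ge\min\Bigl\{\frac12,\Bigl(\frac{c\nu}{2ek}\Bigr)^{2k}\Bigr\}\ge n^{-Cc_1}.
\]
The Gram matrix of the monomials on a fixed cube has smallest eigenvalue at least $e^{-Ck}$, because the orthonormal Legendre polynomials of degree at most $k$ have coefficients at most $e^{Ck}$. For small $c_1$, the smallest eigenvalue of $\mathsf M(P_*)$ is thus at least $n^{-1/4}$. So $\mathsf M(Q)$ is invertible, and acceptance forces $K\ge\binom{k+D}{D}\ge k^D/D!$.\qed

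\subsection{Proof of Proposition~\ref{prop:sigma}}

Take a lattice with minimum distance one and covolume $2^{-D}/\delta_D^{\rm lat}$. Its dual, dilated by $2\pi$, has $(4\pi)^{-D}/\delta_D^{\rm lat}$ points per unit volume. By Poisson summation, a multiple of the counting measure on any translate of this dual is exact. Averaging over translates gives the upper bound.

For the lower bound, let $\varphi$ be admissible for $\delta_D^{\rm LP}$. Such functions exist, for example the autocorrelation of a small bump, so the bound is positive. Fix $t\in(0,1)$ and a nonzero, nonnegative $\psi\in C_c^\infty((0,1)^D)$, and put $\varphi_t=\varphi(\cdot/t)$. Let $\Lambda$ attain $N(r)$, and write $\Lambda_r=\psi(\cdot/r)\Lambda=\sum_jw_j\delta_{a_j}$.

As $r\to\infty$, the function $\psi(\cdot/r)$ is the sum of a function with spectrum in $\{|\xi|\le(1-t)/2\}$ and a remainder that tends to zero in Schwartz space. Exactness and the uniform bound on unit balls give $\hat\Lambda_r(\xi)=r^D\hat\psi(r\xi)+o(1)$, uniformly for $|\xi|\le t$. By the sign conditions on $\varphi$,
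\[
t^D\hat\varphi(0)\sum_jw_j^2\le\sum_{j,l}w_jw_l\hat\varphi_t(a_j-a_l)=\int|\hat\Lambda_r|^2\varphi_t\le\int_{|\xi|\le t}|\hat\Lambda_r|^2\varphi_t .
\]
By Plancherel's identity, the right side is $(2\pi r)^D\varphi(0)\int\psi^2+o(r^D)$. Also $\sum_jw_j=r^D\int\psi+o(1)$. Since $N(r)\ge(\sum_jw_j)^2/\sum_jw_j^2$, we obtain
\[
\sigma_D\ge\frac{t^D\hat\varphi(0)}{(2\pi)^D\varphi(0)}\cdot\frac{(\int\psi)^2}{\int\psi^2}.
\]
Let $t\to1$, let $\psi$ approach the indicator of the cube, and optimize over $\varphi$.\qed

\subsection{Proof of Proposition~\ref{prop:level}}

If the $X_i$ are independent, then $\E\|\hat P-\E\hat P\|_2^2\le1/\nt$, and changing one $X_i$ changes the norm by at most $\sqrt2/\nt$. McDiarmid's inequality gives
\begin{equation}\label{eq:mcd}
\pr\bigl(\sqrt{\nt}\,\|\hat P-\E\hat P\|_2>1+u\bigr)\le e^{-u^2}.
\end{equation}
Under a Poisson DCSBM, condition on $S_1$ and $A_{S_1S_1}$. The $X_i$ are independent Poisson vectors, and the mean of $X_i$ is $\theta_i$ times a vector that depends only on $z_i$. Thus $\E\hat P\in\Mc_K$, which proves the Poisson case.

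In the Bernoulli case, let $P=\E A$. If some expected degree exceeds $2b$, that degree is at most $b$ with probability at most $e^{-b/4}$. So assume that all row sums of $P$ are at most $2b$.

A block of $P$ between two different communities has entries $r_ic_j/\sum_lr_l$, where $r_i$ and $c_j$ are its row and column sums. Its squared entries sum to at most $4b^2$. In the diagonal block of community $k$, let $i_0$ have the largest $\theta$. Its row and column contribute at most $4b$, and the rest contributes at most $(B_{kk}\theta_{i_0}\sum_{i\ne i_0,\,z_i=k}\theta_i)^2\le4b^2$. Hence $\sum_{ij}P_{ij}^2\le8K^2b^2$.

Each row lies in $S_2$ with probability at most $b^{-L}$. So $A_{S_2S_1}$ can be coupled with its Poisson version, with failure probability at most $8K^2b^{2-L}$.\qed

\section{Proofs of auxiliary lemmas}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lem:color}]
Condition on $H\in\mathcal H$, and color its nodes properly with at most $\Delta+1$ colors. Switch the law of the positions from $\mu$ to $\mu'$ one color class at a time. When switching a class of size $n_j$, reveal all positions outside it.

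The class contains no edge of $H$. So the vectors $(Y_e)$ at its nodes are conditionally independent, of each other and of the remaining edges, whose law does not change. The squared Hellinger distance is subadditive over products, and it bounds the squared total variation. By Jensen's inequality, the switch costs at most $\epsilon\sqrt{n_j}$. Finally, $\sum_j\sqrt{n_j}\le\sqrt{n(\Delta+1)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:match}]
For $z$ in a fixed complex neighborhood of $\X$, the real part of $q(z,y)$ is bounded away from $0$ and $1$, and its imaginary part is $O(|\operatorname{Im}z|)$. Hence $|q|+|1-q|\le1+C|\operatorname{Im}z|^2$, and
\[
\sum_{(Y_e)}|\Lc_\omega(z)|\le\exp(Cd\,|\operatorname{Im}z|^2).
\]
Let $x_0,x\in\X$ lie in the same closed cube. Apply Cauchy's estimate, with values in $\ell_1$, to $t\mapsto(\Lc_\omega(x_0+t(x-x_0)))_{(Y_e)}$ on $|t|=2$. The Taylor polynomial of degree $j$ at $x_0$ then has $\ell_1$ error at most $2^{-j}e^{4Cdh^2}$ at $x$. This is at most $n^{-4}/2$ for some $j=O(\log n)$.

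By Carath\'eodory's theorem, the moments of $\mu_0$ on the cube up to degree $j$ can be matched with at most $\binom{j+D}{D}$ atoms. The Taylor polynomials cancel, and summing the errors over the cubes gives the result.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cub}]
Let $\varrho$ be smooth, compactly supported in the open unit ball, and equal to $1$ for $|\xi|\le1/(1+\eta)$. Write
\[
F=F_1+u*(-\nabla\cdot\nabla)^{k/2}F,\qquad\hat F_1=\varrho\hat F,\qquad\hat u(\xi)=(1-\varrho(\xi))|\xi|^{-k}.
\]
Exactness gives $\int F_1\,d\Lambda=\int F\,dx$. The derivatives of $\hat u$ up to order $D+1$ have $L^1$ norm at most $Ck^{D+1}(1+\eta)^k$. Therefore $|u(x)|\le Ck^{D+1}(1+\eta)^k(1+|x|)^{-D-1}$. Since $\Lambda$ is uniformly bounded on unit balls, the second term has $\Lambda$-integral at most $Ck^{D+1}(1+\eta)^k\|(\nabla\cdot\nabla)^{k/2}F\|_1$ in absolute value.

For $v$ uniform on the unit sphere, $\E(v\cdot\xi)^k=|\xi|^k\E v_1^k$. Hence $(\nabla\cdot\nabla)^{k/2}F=\E[\partial_v^kF]/\E v_1^k$. The cap $v_1\ge1-1/k$ shows that $\E v_1^k\ge ck^{-D}$, which finishes the proof.
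\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
Let $P=(\nu\theta_i\theta_jg(x_i,x_j)/n)_{i,j\in S_1}$, and assume $\nu\ge1$. Bernstein's inequality and a union bound over the at most $4^n$ pairs of sign vectors give $\|A_{S_1S_1}-P\|_\square\le Cn\sqrt\nu$, with probability tending to one. Multiplying by $\mathrm{Id}-\Pi_y$ at most doubles this norm. A grid on $[\tau,1]\times\X$ gives labels $y$ with $\|P(\mathrm{Id}-\Pi_y)\|_\square\le Cn\nu L^{-1/(D+1)}$. By the minimality of $\yh$,
\begin{equation}\label{eq:cut}
\|P(\mathrm{Id}-\Pi_{\yh})\|_\square\le n\nu\epsilon_1,\qquad\epsilon_1=C\bigl(\nu^{-1/2}+L^{-1/(D+1)}\bigr).
\end{equation}

Fix $\epsilon'>0$ and a compact $\mathcal C\subset U$ with $\mu(\mathcal C)\ge1-\epsilon'$. By Assumption~\ref{as:1}(b) and compactness, there are a continuous $\Psi:\X\to[-1,1]^J$, with one coordinate equal to $1$, and $\delta>0$, such that $\Gamma(x)=\bar\theta\int\Psi g(x,\cdot)\,d\mu$ satisfies
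\[
|t\Gamma(x)-t'\Gamma(x')|\ge3\delta\quad\text{whenever }x\in\mathcal C,\ x'\in\X,\ |x-x'|\ge\epsilon',\ t,t'\in[\tau,1].
\]
By the uniform law of large numbers, $\nu^{-1}\sum_i\Psi(x_i)P_{ij}=\theta_j\Gamma(x_j)+o_P(1)$, uniformly in $j$. Use the coordinates of $(\Psi(x_i))_i$ as left test vectors in~\eqref{eq:cut}. This gives vectors $\gamma_1,\dots,\gamma_L$ with
\[
\frac1n\sum_{j\in S_1}|\theta_j\Gamma(x_j)-\gamma_{\yh_j}|\le J\epsilon_1+o_P(1).
\]

Call $j$ good if $x_j\in\mathcal C$ and its summand is at most $\delta$. At most $n(\epsilon'+J\epsilon_1/\delta+o_P(1))$ nodes are not good. Two good nodes with the same label are within $\epsilon'$ of each other. Let $\hat x_\ell$ be the position of a good node with label $\ell$, or any point of $\X$ if there is none. The average error is at most
\[
\epsilon'+\operatorname{diam}(\X)\bigl(\epsilon'+J\epsilon_1/\delta\bigr)+o_P(1).
\]
Choose $\epsilon'$ small, and then $\nu_0$ and $L_0$ large.
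\end{proof}

\end{document}
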